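# Counting polygon dissections up to twisting by a triangular linear system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devadoss and Read counted the dissections of a polygon up to rotation, reflection and twisting along diagonals. Their answer is a difference $B-C$ of two generating functions, obtained from Otter's dissimilarity theorem. We give a short self-contained proof in which $B$ counts the unknowns and $C$ counts the equations of a triangular linear system. The proof needs no dissimilarity or dissymmetry theorem, no theorem on centres or centroids, and no automorphisms of trees. It also gives one canonical representative of every class.

## 1. The theorem

A *dissection* is a convex polygon with a set of noncrossing diagonals, considered combinatorially. Its regions are *cells*. Each *edge* of a cell is either a side of the polygon or a diagonal.

A *twist* cuts the polygon along one of the diagonals, reflects one piece, and glues it back. A *move* is a rotation, a reflection or a twist. Two dissections are in the same *class* if a sequence of moves takes one to the other.

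Let $f_{m,n}$ be the number of classes of dissections of an $n$-gon into $m$ cells. The faces of codimension $k$ of the associahedron $K_n$ are the dissections of an $(n+1)$-gon with $k$ diagonals, so they fall into $f_{k+1,n+1}$ classes.

For a series $A(x,y)$, write $A_r=A(x^r,y^r)$. Let $\varphi$ be Euler's function.

**Theorem** (Devadoss–Read [3, Theorem 3.3.1]). *Let $A\in y\,\mathbb Q[x][[y]]$ be the unique solution of*

$$
A=y+\frac x2\left(\frac{A^2}{1-A}+\frac{(1+A)A_2}{1-A_2}\right). \tag{1}
$$

*For $j\ge3$ put*

$$
Z_j=\frac1{2j}\sum_{r\mid j}\varphi(r)A_r^{j/r}+
\begin{cases}
\frac12 A A_2^{(j-1)/2}, & j\text{ odd},\\[3pt]
\frac14\left(A^2A_2^{j/2-1}+A_2^{j/2}\right), & j\text{ even},
\end{cases}
$$

*and let*

$$
B=x\sum_{j\ge3}Z_j,\qquad C=\frac12\left((A-y)^2-(A_2-y^2)\right).
$$

*Then*

$$
\sum_{m,n} f_{m,n}x^my^n=B-C.
$$

Equation (1) has a unique solution because it expresses each coefficient of $y^n$ through the preceding ones. The factor $x$ in (1) is missing from display (3.2) in the arXiv version of [3], although the derivation and the tables there include it.

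## 2. Previous proofs and what is new

Devadoss and Read, extending Read [10], count three kinds of rooted dissections by Pólya's theorem [9]. The step that removes the root is quoted from Otter [8]: in a tree, the number of orbits of vertices exceeds by one the number of orbits of edges that no automorphism reverses.

The simplest complete argument I know for this step uses Leroux's dissymmetry theorem [7], of which Gessel [4] gives a concise account. That argument has four parts:

1. Show that every tree has a central vertex or edge.
2. Use paths to the centre to construct a bijection between vertex or edge rootings, on one side, and the tree itself together with its rootings at an incident vertex–edge pair, on the other.
3. Check that the bijection commutes with isomorphisms, so that it passes to unlabelled objects.
4. Count the three rooted families and combine the results.

One can instead use the centroid theorem and treat trees with two centroids separately, as Knuth does [6, §2.3.4.4]. A third route is the theory of cycle pointing [1]. Stufler's probabilistic method [11] gives Otter's asymptotic formula but not the exact identity.

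**What is new.** We replace the root-removal argument by one observation, Lemma 2: *the equations that say "moving the root across a diagonal changes nothing" have distinct leading unknowns.* The number of classes is therefore the number of unknowns minus the number of equations.

The observation concerns a single pair of bracketed words and has no cases. We never locate a special cell or compare different rootings of a dissection under its symmetries. A diagonal with two equal halves gives the equation $0=0$ and needs no further attention.

The other two steps, encoding the dissections (§3.1) and counting words (§3.3), are routine. They are needed in some form by all the approaches above, and their content is in [3]. We prove them in full, so no cited result is used.

**Related ideas.** Our root-moving relation is the analogue for polygons of the relation $u\circ v\sim v\circ u$ for the Butcher product, by which numerical analysts describe unrooted trees [5]. Murua used a total order on rooted trees to select representatives for that relation; see [2]. Cutting off a largest branch is also the idea behind the centroid count in [6]. To my knowledge, the derivation of the counting formula from the triangularity of these relations is new.

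## 3. The proof

### 3.1. Classes and linear equations

Define *terms* recursively. The dot $\bullet$ is a term. If $P_1,\dots,P_j$ are terms and $j\ge2$, then $[P_1\cdots P_j]$ is a *compound term* with *letters* $P_1,\dots,P_j$. Its sequence of letters is taken up to reversal.

A *bracelet* $\langle P_1\cdots P_j\rangle$ is a sequence of $j\ge3$ terms, again called its letters, taken up to rotation and reversal.

A term or bracelet has *weight* $x^my^n$ if, written out in full, it has $m$ pairs of brackets of either shape and $n$ dots. There are finitely many with a given number of dots. For compound terms $P=[P_1\cdots P_i]$ and $Q$, put

$$
Q*P=\langle Q\,P_1\cdots P_i\rangle .
$$

Reversing the letters of $P$ does not change this bracelet, so it is well defined. Its weight is the product of the weights of $P$ and $Q$.

In a dissection, a cell $c$ *sees* a term across each of its edges $e$, as follows. If $e$ is a side, $c$ sees $\bullet$. Otherwise, let $c'$ be the cell beyond $e$, with edges $e,e_1,\dots,e_j$ in cyclic order. Then $c$ sees $[P_1\cdots P_j]$, where $P_i$ is the term that $c'$ sees across $e_i$.

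The *code* of $c$ is the bracelet of the terms it sees, in cyclic order. In an $n$-gon with $m$ cells, every code has weight $x^my^n$. Codes have three properties.

**(a)** *Moves preserve codes.* A move preserves the way the cells are joined along edges. It also preserves the cyclic order of the edges of each cell, up to reversal. Codes depend on nothing else.

**(b)** *Every bracelet is the code of a cell in some dissection, and it determines the class of that dissection.*

Write the bracelet out, choosing a first letter for the outer word and a direction inside each pair of brackets. Draw a cell and assign the outer letters to its edges counterclockwise. To an edge carrying $[P_1\cdots P_j]$, attach a cell whose $j$ new edges carry $P_1,\dots,P_j$ counterclockwise, and continue in this way. The first cell then has the required code. Conversely, every dissection having a cell with this code is one of these drawings, as we see by reading it counterclockwise.

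It remains to compare the choices. Changing the first letter is a rotation. To reverse the letters inside just one pair of square brackets, twist the piece it describes, and then twist back the pieces described by its compound letters. To reverse just the outer word, do the same with a reflection of the whole polygon in place of the first twist. So all the drawings lie in one class.

**(c)** *Adjacent cells have codes $Q*P$ and $P*Q$, where $Q$ and $P$ are the terms they respectively see across their common diagonal.* This is immediate from the definitions. Every pair of compound terms occurs in this way: draw $Q*P$ and take the edge of the first cell that carries $Q$.

Now fix $m$ and $n$. Take one unknown $h(\beta)\in\mathbb Q$ for each bracelet $\beta$ of weight $x^my^n$. Take one equation

$$
h(Q*P)=h(P*Q) \tag{2}
$$

for each unordered pair of distinct compound terms $P,Q$ whose weights multiply to $x^my^n$. For $P=Q$, equation (2) holds automatically.

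**Lemma 1.** *The solutions of (2) are the same thing as the $\mathbb Q$-valued functions on the classes of $n$-gons with $m$ cells. In particular, they form a space of dimension $f_{m,n}$.*

*Proof.* By (b), bracelets map onto classes. So a function on classes gives, and is determined by, a function on bracelets. This function satisfies (2) by (c).

Conversely, by (c), a solution takes the same value on the codes of adjacent cells, and hence on the codes of all cells of a dissection. By (a), this value depends only on the class. ∎

### 3.2. The system is triangular

List all terms by increasing number of dots, breaking ties arbitrarily, and write $P<Q$ if $P$ comes before $Q$. Every compound term is larger than its letters. Write each equation (2) so that $P<Q$.

**Lemma 2.** *The equations (2) are linearly independent.*

*Proof.* The letters of $Q*P$ are $Q$ and the letters of $P$. So $Q$ is its largest letter and occurs only once, and the remaining letters, read around from $Q$, recover $P$. Hence different equations have different left sides.

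The letters of $P*Q$ are $P$ and the letters of $Q$, all of which are smaller than $Q$. Thus, if we list the bracelets in order of their largest letters, each equation sets its own unknown equal to an earlier one. The system is triangular. ∎

The two lemmas give

$$
f_{m,n}=\#\{\text{unknowns}\}-\#\{\text{equations}\}. \tag{3}
$$

### 3.3. Counting unknowns and equations

Let $A$ now denote the sum of the weights of all terms. We check that it satisfies (1), and that $B$ and $C$ count the unknowns and the equations.

Let a group $G$ permute the positions in sequences of $j$ terms, where the weight of a sequence is the product of the weights of its entries. The sum of the weights of the orbits is

$$
\frac1{|G|}\sum_{g\in G}\ \prod_{\gamma\text{ a cycle of }g}A_{|\gamma|}. \tag{4}
$$

This is the usual double count of the pairs $(s,g)$ with $gs=s$. Each orbit contributes $|G|$ pairs. On the other hand, $g$ fixes exactly the sequences that are constant on its cycles, and a cycle of length $r$ contributes the factor $A_r$.

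*Terms.* A term is a dot, or a pair of brackets around a sequence taken up to reversal. By (4),

$$
A=y+\frac x2\sum_{j\ge2}\left(A^j+A^{\,j\bmod 2}A_2^{\lfloor j/2\rfloor}\right).
$$

Summing the geometric series gives (1).

*Unknowns.* Apply (4) to the dihedral group of order $2j$. For each $r\mid j$, it has $\varphi(r)$ rotations with $j/r$ cycles of length $r$. For odd $j$, each of its $j$ reflections fixes one position. For even $j$, half of the reflections fix two positions and half fix none. So (4) equals $Z_j$. With a factor $x$ for the outer brackets, the bracelets are counted by $B$.

*Equations.* Ordered pairs of compound terms are counted by $(A-y)^2$, and those with equal entries by $A_2-y^2$. So unordered pairs of distinct compound terms are counted by $C$.

By (3), $f_{m,n}$ is the coefficient of $x^my^n$ in $B-C$. This proves the theorem. ∎

## 4. An example

Take hexagons with three cells. Put $p=[\bullet\bullet]$ and $q=[\bullet\bullet\bullet]$, and choose the order so that $q<[\bullet\,p]$. The system is

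$$
\begin{aligned}
h\langle[\bullet\bullet p]\,\bullet\bullet\rangle&=h\langle p\bullet\bullet\, p\rangle, &
h\langle[\bullet\, p\,\bullet]\,\bullet\bullet\rangle&=h\langle p\bullet p\,\bullet\rangle,\\
h\langle[\bullet\, q]\,\bullet\bullet\rangle&=h\langle p\bullet q\rangle, &
h\langle[\bullet\, p]\,\bullet\bullet\bullet\rangle&=h\langle q\bullet p\rangle.
\end{aligned}
$$

The last two right sides are the same unknown. There are seven unknowns and four equations, hence three classes. This agrees with the values $b_{3,6}=7$ and $f_{3,6}=3$ tabulated in [3].

## 5. Consequences of the proof

**A list of the classes.** Devadoss and Read also ask what the classes are, and answer with computer-generated drawings for small polygons. The triangular system answers this question for all sizes. Call a bracelet *reduced* if it is not of the form $Q*P$ with $P<Q$. Equivalently, none of its letters is larger than the term formed by the remaining letters, read around from it.

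**Corollary.** *Each class has exactly one reduced bracelet among its codes.*

*Proof.* The reduced bracelets are the free unknowns of the triangular system. By Lemma 1, a function on classes can therefore be prescribed arbitrarily on them, so no class has two. The function is then determined, so every class has at least one. ∎

To find this representative, start from any code and replace $Q*P$ by $P*Q$ whenever $P<Q$. The largest letter decreases at each step, so the process stops. The resulting cell sees at most $n/2$ dots across each edge. Thus the existence of a centroid cell comes out as a consequence of the proof.

**Counting by cell sizes.** Give a cell with $j$ edges the weight $x_j$ in place of $x$, and let $A_r$ be obtained from $A$ by raising every variable to the $r$th power. The weight of $Q*P$ is still the product of the weights of $P$ and $Q$, so the proof applies unchanged. The classes with prescribed numbers of triangles, quadrilaterals, and so on are counted by

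$$
\sum_{j\ge3}x_jZ_j-C,
\qquad\text{where}\qquad
A=y+\frac12\sum_{j\ge2}x_{j+1}\left(A^j+A^{\,j\bmod2}A_2^{\lfloor j/2\rfloor}\right).
$$
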